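\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MI}{\textsc{3-Matroid Intersection}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\title{The intersection of three matroids in time $2^{o(k^2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of finding a set of size $k$ that is independent in three arbitrary matroids given by independence oracles. The fastest known algorithm, due to Huang and Ward, runs in time $2^{O(k^2)}\cdot n^{O(1)}$. Doron-Arad, Kulik, and Shachnai proved that a factor $2^{\Omega(k\log k)}$ is unavoidable and asked whether a lower bound can match the quadratic exponent. We answer this question negatively for three matroids, by giving a randomized $2^{o(k^2)}\cdot n^{O(1)}$ time algorithm. The proof rests on a Ramsey-type description of the elements that cannot be exchanged into a solution.
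\end{abstract}

\maketitle

\section{Introduction}

A largest common independent set of two matroids can be found in polynomial time \cite{Edmonds}. With a third matroid, the problem already contains \textsc{3-Dimensional Matching} and \textsc{Directed Hamiltonian Path}. It is therefore natural to parameterize it by the size of the solution. In \MI, we are given an integer $k$ and independence oracles for three matroids on the same $n$ elements, and we look for a common independent set of size $k$.

When the matroids are represented over a common field, linear algebra solves this problem in time $2^{O(k)}\cdot n^{O(1)}$, through representative sets \cite{Marx,FLPS} or determinantal sieving \cite{EKW}. These tools do not apply to general matroids. For those, Huang and Ward \cite{HW} showed that the ground set can be reduced to $2^{O(k)}$ elements. Trying all $k$-subsets of what remains takes time $2^{O(k^2)}$.

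Doron-Arad, Kulik, and Shachnai \cite{DKS} proved that general matroids are harder than linear ones: for every $\varepsilon>0$, no randomized algorithm solves \MI\ in time $2^{(1-\varepsilon)k\log k}\cdot n^{O(1)}$. They asked whether a lower bound can match the $c^{k^2}\cdot n^{O(1)}$ running time of Huang and Ward.

\subsection*{Our contributions}
We prove that no such lower bound exists for three matroids.

\begin{theorem}\label{thm:main}
There exists a randomized algorithm that solves \MI\ in time $2^{o(k^2)}\cdot n^{O(1)}$. It outputs only correct solutions, and it finds one with probability at least $1/2$ when one exists.
\end{theorem}

Table~\ref{tab:bounds} compares this result with the known bounds. The saving in the exponent grows very slowly, since it comes from Ramsey's theorem. We do not reach the lower bound of \cite{DKS}, and our proof does not cover four or more matroids.

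\begin{table}[ht]
\centering
\caption{Dependence on $k$ for \MI.}\label{tab:bounds}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
Linear matroids & Lower bound & Previous algorithm & Theorem~\ref{thm:main}\\
\hline
$2^{O(k)}$ \cite{EKW} & $2^{\Omega(k\log k)}$ \cite{DKS} & $2^{O(k^2)}$ \cite{HW} & $2^{o(k^2)}$\\
\hline
\end{tabular}
\end{table}

\subsection*{Our approach}
After the reduction of Huang and Ward, guessing one element of a solution $B$ takes $O(k)$ bits. We bring this down to $O(\varepsilon k)$ bits on average. We keep a pool of candidates for each element of $B$, and we sample $2^{\varepsilon k}$ elements from each pool. If at most three sampled elements can be exchanged into $B$, then we guess and contract them.

Otherwise, we separate half of the elements of $B$ from their samples by means of flats, which shrinks their pools by a factor $2^{\varepsilon k/2}$. We can afford only $\varepsilon^2k$ bits per element for this step, whereas a single flat may need $\Theta(k)$ bits. So the flats have to be shared between many elements of $B$.

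To find such flats, we record for each sampled element $x$ and each $e\in B$ the matroids in which $x$ can replace $e$. The absence of small exchanges forbids many patterns in this table. We show that every large part of $B$ contains a subset on which either nested families of flats do the job, or the relevant entries take only two values. In the second case, we first refine the samples so that their dense subsets have almost full rank. Then either the samples provide cheap descriptions of suitable flats, or two hyperplanes can be shared by a constant fraction of $B$.

\subsection*{Relation to previous works}
Lemma~\ref{lem:kernel} is due to Huang and Ward \cite{HW}, and the scanning procedure of Lemma~\ref{lem:scan} is a variant of their branching. Their algorithm identifies each element of a solution exactly. Ours may change the solution in several positions at once, and it gathers information on many elements together. We pass from samples to pools by the usual counting argument known as Occam's razor \cite{BEHW}.

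\subsection*{Organization of this paper}
Section~\ref{sec:prelim} contains the definitions and some basic facts. In section~\ref{sec:rows}, we describe the samples that admit no small exchange. Section~\ref{sec:covers} shows how to share flats, and section~\ref{sec:separate} uses this to separate the samples from the solution. We prove Theorem~\ref{thm:main} in section~\ref{sec:algo} and list some open questions in section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. We refer to \cite{Schrijver} for matroid terminology.

\subsection*{Matroids}
The three matroids are $M_1,M_2,M_3$, with ground set $S$, rank functions $r_j$, and closure operators $\cl_j$. We write $r_j(X/Y):=r_j(X\cup Y)-r_j(Y)$. Contracted elements are kept as loops. A \emph{box} is a set $F^1\cap F^2\cap F^3$ where each $F^j$ is a flat of $M_j$. In particular, every flat is a box. We let $\bx(X):=\cl_1(X)\cap\cl_2(X)\cap\cl_3(X)$.

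\begin{lemma}[see \cite{HW}]\label{lem:kernel}
In time $2^{O(k)}\cdot n^{O(1)}$, one can compute a set of at most $2^{5k}$ elements that contains a solution whenever one exists.
\end{lemma}
\begin{proof}
Start with $W_1=W_2=W_3=\emptyset$. Record the first element $x$ outside $\bigcup_j\cl_j(W_j)$, if there is one. For each $j$ with $|W_j|<k-1$, branch by adding $x$ to $W_j$. At most $2^{5k}$ elements are recorded.

Let $I\cup\{e\}$ be a solution with $|I|=k-1$. As long as the recorded element lies in some $\cl_j(I)$, follow branch $j$. This keeps $W_j\subseteq\cl_j(I)$ for all $j$, and $e$ witnesses that there is a next element to record. We end with a recorded element $x$ such that $I\cup\{x\}$ is a solution. Hence the elements of a solution can be replaced by recorded ones, one after the other.
\end{proof}

By truncation and Lemma~\ref{lem:kernel}, we assume that $|S|\leq 2^{5k}$ and that we look for a common basis. Until the end of section~\ref{sec:separate}, the matroids have rank $m\leq k$ and $B=\{e_1,\dots,e_m\}$ is a common basis.

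\subsection*{Columns and letters}
We call the indices $1,\dots,m$ \emph{columns}. For a set $C$ of columns, we let $B_C:=\{e_c : c\in C\}$. We define $H_c^j:=\cl_j(B\setminus\{e_c\})$. The \emph{letter} of an element $x$ at column $c$ is the set $\{j : x\notin H_c^j\}$. We write letters without braces, as in $12$ or $3$. The first fact below follows from the uniqueness of fundamental circuits.

\begin{fact}\label{fact:zero}
We have $x\in\cl_j(B\setminus B_C)$ if and only if no letter of $x$ on $C$ contains $j$.
\end{fact}

Let $R$ be a set of $|C|$ elements. Join $x\in R$ to $c\in C$ when the letter of $x$ at $c$ contains $j$. We say that $(R,C)$ is \emph{forced for $j$} if this bipartite graph has exactly one perfect matching.

\begin{fact}[{see \cite[Theorem 39.13]{Schrijver}}]\label{fact:forced}
If $(R,C)$ is forced for $j$, then $(B\setminus B_C)\cup R$ is a basis of $M_j$.
\end{fact}

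Two elements are \emph{parallel on $C$} if they are nonloops spanning the same flat in $M_1/(B\setminus B_C)$.

\begin{fact}\label{fact:glue}
Suppose that $x$ and $y$ are parallel on $C$ and on $C'$, and that the letter of $y$ at some $d\in C\cap C'$ contains $1$. Then $x$ and $y$ are parallel on $C\cup C'$.
\end{fact}
\begin{proof}
The sets $(B\setminus B_C)\cup\{y\}$ and $(B\setminus B_{C'})\cup\{y\}$ both span $x$ in $M_1$. They are subsets of the basis $(B\setminus\{e_d\})\cup\{y\}$, so their intersection spans $x$ too.
\end{proof}

\subsection*{Advice and cost}
We describe our algorithm as if it were helped by an adviser who knows $B$. The actual algorithm replaces each piece of advice by a random guess. A step has \emph{cost} $\kappa$ if it succeeds with probability at least $2^{-\kappa}$, given any successful past. Thus, advice with $L$ possible values costs $\log L$. If the costs add up to at most $\kappa$ along every successful run, then the algorithm succeeds with probability at least $2^{-\kappa}$. A set is \emph{known} if the algorithm has computed it.

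\section{Rows without small exchanges}\label{sec:rows}

We fix a set $P\subseteq S$, whose elements are called \emph{rows}. An \emph{exchange} is a pair $(R,C)$ with $R\subseteq P$ and $1\leq|R|=|C|\leq3$ such that $(B\setminus B_C)\cup R$ is a common basis. In this section, we assume that there is no exchange. In particular, no row has the letter $123$.

A \emph{chain} on a set $U$ of columns is a family $(F_a)_{a\in U}$ of flats of one matroid that is increasing or decreasing in $a$. Given a set $T$ of at least two columns, number its columns in binary. For every digit position and every value of this digit, let $U\subseteq T$ be the set of columns with that value. For each $j$, consider the two chains on $U$ given by
\[
F_a=\cl_j(B\setminus\{e_c : c\in U,\ c\leq a\})\quad\text{and}\quad F_a=\cl_j(B\setminus\{e_c : c\in U,\ c\geq a\}).
\]
We denote by $\cC(T)$ the collection of these $12\lceil\log|T|\rceil$ chains. Their members $F_a$ are the \emph{$T$-flats of $a$}. Each of them is contained in some $H_a^j$, so it avoids $e_a$.

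For a row $x$ and $a\in T$, the pair $(x,a)$ is \emph{deep in $T$} if the following holds: every $j$ missing from the letter of $x$ at $a$ appears in the letters of $x$ at two columns of $T$ before $a$, and at two columns of $T$ after $a$. A pair that is deep in $T$ is deep in every superset of $T$.

\begin{fact}\label{fact:shallow}
If $(x,a)$ is not deep in $T$, then $x$ lies in a $T$-flat of $a$.
\end{fact}
\begin{proof}
Some $j$ is missing at $a$ and appears, on one side of $a$, in at most one column $c$. Take a set $U$ that contains $a$ but not $c$, and apply Fact~\ref{fact:zero}.
\end{proof}

\begin{definition}
A set $T$ of columns is \emph{easy} if there are an index $j$ and at most two chains on subsets of $T$, whose members $F_a$ avoid $e_a$, such that for every deep pair $(x,a)$ the row $x$ lies in $H_a^j$ or in one of the flats $F_a$. It is \emph{signed} if the matroids can be renamed so that, for every deep pair $(x,a)$, all the letters of $x$ on $T$ are $12$ or $13$.
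\end{definition}

\begin{lemma}\label{lem:structure}
For every $t$, there exists $\rho(t)$ such that any $\rho(t)$ columns contain a set of $t$ columns that is easy or signed.
\end{lemma}
\begin{proof}
The \emph{word} of a row on $c_1<\dots<c_l$ is the sequence of its letters at these columns. By Ramsey's theorem, we can find an arbitrarily large set $T_0$ in which all pairs of columns carry the same set of words, and so do all triples. Such words are said to \emph{occur}. Any $l$ occurring words of length $l\in\{2,3\}$ can be realized on the same columns. By Fact~\ref{fact:forced}, they cannot be forced for all three matroids. For instance, writing $\bar\imath:=\{1,2,3\}\setminus\{i\}$,
\begin{equation}\label{eq:star}
\text{the words $(i,\bar\imath)$ and $(\bar\imath,i)$ do not both occur.}
\end{equation}

\begin{claim}\label{claim:single}
There exists $j$ such that no deep pair of $T_0$ has the letter $j$.
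\end{claim}
\begin{proof}
Suppose that $(x_i,a_i)$ is deep with letter $i$ for each $i\in\{1,2,3\}$, and take indices modulo $3$. We write $L(i)$ if $x_i$ has the letter $\bar\imath$ at two columns before $a_i$, and $R(i)$ if it does at two columns after $a_i$. Choose a letter $\alpha_i\ni i-1$ of $x_i$ before $a_i$, different from $\bar\imath$ unless $L(i)$ holds. Choose a letter $\beta_i\ni i+1$ after $a_i$, different from $\bar\imath$ unless $R(i)$ holds.

Consider the three words $(\alpha_i,i,\beta_i)$. For each $j$, the middle letter of word $j$, together with $\alpha_{j+1}$ and $\beta_{j-1}$, gives a perfect matching. A second one requires $j\in\alpha_{j-1}\cap\beta_{j+1}$, that is, $\alpha_{j-1}=\overline{j-1}$ and $\beta_{j+1}=\overline{j+1}$. Hence $L(i)$ and $R(i-1)$ hold for some $i$. Symmetrically, $L(i')$ and $R(i'+1)$ hold for some $i'$.

By \eqref{eq:star}, no index satisfies both $L$ and $R$. Up to reversing the columns and renaming the matroids, we therefore have $L(3)$, $R(1)$, and $R(2)$. By \eqref{eq:star} again, $x_3$ has no letter $12$ after $a_3$. After swapping $M_1$ and $M_2$ if needed, a word $(3,\alpha,\beta)$ occurs with $\alpha\in\{2,23\}$ and $\beta\in\{1,13\}$. Now the words
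\[
(12,12,3),\qquad(1,23,23),\qquad(3,\alpha,\beta)
\]
occur and are forced for all three matroids, a contradiction.
\end{proof}

For this index $j$, we have $x\in H_a^j$ for every deep pair $(x,a)$ whose letter has size at most one. If all deep pairs are of this kind, then any $t$ columns of $T_0$ form an easy set.

So we assume that some deep pair $(x,a)$ has the letter $12$. Let $\beta$ and $\beta'$ be letters of $x$ that contain $3$ and lie before and after $a$, respectively. The words $(12,\beta')$ and $(\beta,12)$ are forced for $3$, and they are forced for $j\in\{1,2\}$ unless $j\in\beta\cap\beta'$. Thus $\beta=\beta'\in\{13,23\}$. After swapping $M_1$ and $M_2$ if needed, the words
\begin{equation}\label{eq:words}
(12,13,13),\qquad(13,12,13),\qquad(13,13,12)
\end{equation}
occur. From now on, we call $12$ and $13$ the two \emph{signs}.

\begin{claim}\label{claim:pair}
Let $c,d\in T_0$ be distinct. If a row has a letter $\alpha\ni2$ at $c$ and a letter $\beta\ni3$ at $d$, then $1\in\alpha$ if and only if $1\in\beta$. Moreover, all rows with opposite signs on $\{c,d\}$ are parallel on $\{c,d\}$.
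\end{claim}
\begin{proof}
Let $x$ be the given row, and let $y$ be any row with $13$ at $c$ and $12$ at $d$. These two rows are forced for $2$ and for $3$. If exactly one of $\alpha,\beta$ contained $1$, they would be forced for $1$ too. If both contain $1$, then $x$ and $y$ are parallel on $\{c,d\}$, since otherwise they give an exchange. Both arrangements of the signs occur, so the last statement follows by transitivity.
\end{proof}

We say that an element is \emph{at $\pi_{cd}$} if it is parallel on $\{c,d\}$ to the rows with opposite signs there. Its letters at $c$ and $d$ then contain $1$.

Consider a triple $\{c,d,f\}$. A row with one sign at $c$ and the other sign at both $d$ and $f$ is \emph{odd at $c$}. By Fact~\ref{fact:glue}, all such rows are parallel on the triple. They define a point $p_c$ of $M_1/(B\setminus B_{\{c,d,f\}})$, and we define $p_d$ and $p_f$ similarly. The points $p_c$ and $p_d$ are both at $\pi_{cd}$. If $p_c=p_d$, then this point is parallel to $p_f$ on $\{c,f\}$ and on $\{d,f\}$, so it equals $p_f$. Hence the three points are either equal or pairwise distinct.

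In the first case, we call the triple \emph{balanced}. A row \emph{deviates} on a balanced triple if it has opposite signs at two columns, has a letter contained in $\{1\}$ at the third, and is not parallel to the common point. We write $0$ for this third letter. By Ramsey's theorem, we choose $T\subseteq T_0$ of size $t$ such that either no triple of $T$ is balanced, or all are balanced and carry the same deviating words.

Let $(x,a)$ be deep in $T$. Then $x$ has a letter containing $2$ and a letter containing $3$. By Claim~\ref{claim:pair}, one of the following holds on $T$:
\begin{enumerate}[(i)]
\item $x$ has both signs, and its other letters are contained in $\{1\}$;
\item $x$ has no sign.
\end{enumerate}
In case (ii), the letter $1$ appears at $a$ or on both sides of $a$. By \eqref{eq:star}, the letter at $a$ is then not $23$. So every deep pair with a letter of size two satisfies (i) and has a sign at $a$.

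\begin{claim}
If the triples of $T$ are balanced, then $T$ is easy.
\end{claim}
\begin{proof}
For $a\in T$ other than the first and last columns, let $Y_a$ be the set of elements that are at $\pi_{ca}$ for all $c<a$ in $T$. By Fact~\ref{fact:glue}, these elements are parallel on $\{c\in T : c\leq a\}$. As their letters before $a$ contain $1$, we have $e_a\notin\cl_1(Y_a)$.

If $c<a<b$ and $y\in Y_b$, then Fact~\ref{fact:glue} shows that $y$ is parallel to the common point of $\{c,a,b\}$. So $y$ is at $\pi_{ca}$, and $Y_b\subseteq Y_a$. Thus the flats $\cl_1(Y_a)$ form a chain. We define $Y'_a$ symmetrically with the columns after $a$. By Claim~\ref{claim:single}, it suffices to prove that $x\in Y_a\cup Y'_a$ for every deep pair $(x,a)$ with a sign $\sigma$ at $a$.

Suppose not. There are $c<a<d$ such that $x$ is at neither $\pi_{ca}$ nor $\pi_{ad}$. Since the triples are balanced and $x$ has both signs, its letters at $c$ and $d$ are not signs. Moreover, $x$ has the opposite sign $\tau$ on both sides of $a$. Depending on the order of the columns before $a$, we get one of the following pairs of deviating words:
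\[
(\tau,0,\sigma)\text{ and }(0,\sigma,\tau),\qquad\text{or}\qquad(0,\tau,\sigma)\text{ and }(\tau,\sigma,0).
\]
Realize the pair by two rows on one triple. Take a row $z$ from \eqref{eq:words} with word $(\sigma,\tau,13)$ in the first case and $(\sigma,13,\tau)$ in the second. The three rows are forced for $2$ and for $3$.

Now contract in $M_1$ the elements of $B$ outside the triple. Each deviating row is parallel to $z$ on its two sign columns but not on the triple. So it spans, together with $z$, the element of $B$ at its column $0$. These two columns are distinct, and the letter of $z$ at the third column contains $1$. Hence the three rows have rank $3$ and give an exchange, a contradiction.
\end{proof}

\begin{claim}
If no triple of $T$ is balanced, then $T$ is easy or signed.
\end{claim}
\begin{proof}
On a triple $\{c,d,f\}$, the points $p_c$ and $p_d$ are distinct and parallel on $\{c,d\}$, so they span $e_f$. Consequently:
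\begin{itemize}
\item[($\ast$)] a row $x$ completes $p_c$ and $p_d$ to a basis if one of its letters on $\{c,d\}$ contains $1$ and $x$ is not at $\pi_{cd}$.
\end{itemize}

We first rule out (ii). Suppose that a row has the letters $1,3,2$ at $c,d,f$, respectively. Add the two rows of \eqref{eq:words} that have $12$ at $c$ and at $d$. The three rows are forced for $2$ and for $3$, so ($\ast$) gives an exchange. Hence a deep row satisfying (ii) lacks the letter $2$ or the letter $3$. As its letter at $a$ is not $23$, it has the letter $23$ on both sides of $a$. It also has the letter $1$ at $a$ or on both sides of $a$, which contradicts \eqref{eq:star}.

Thus every deep pair satisfies (i). If none has the letter $13$, then $T$ is easy with $j=3$. Otherwise, the words \eqref{eq:words} also occur with the two signs swapped.

Suppose that a row $x$ has a letter contained in $\{1\}$ at $c$, a sign $\sigma$ at $d$, and the opposite sign at $f$. Take two rows that are odd at $c$ and at $d$, both with the sign $\sigma$ at $f$. Together with $x$, they are forced for $2$ and for $3$. By ($\ast$), the row $x$ is at $\pi_{cd}$. By symmetry, it is at $\pi_{cf}$, and it is also at $\pi_{df}$. Fact~\ref{fact:glue} shows that $x$ is parallel on the triple to both $p_d$ and $p_f$, a contradiction. So deep rows have only signs on $T$, and $T$ is signed.
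\end{proof}
The last two claims prove the lemma.
\end{proof}

\section{Computing covers}\label{sec:covers}

We fix $\varepsilon\in(0,1/4]$ and a sufficiently large integer $N$. We set $\eta:=N^{-1/5}$ and $t:=2^{50N}$, and we require $20\eta\leq\varepsilon^2$. We assume that $k$ is large compared with all constants. The $O$-notation hides only absolute constants. Naming a constant number of columns, chains, or operations costs $o(k)$, and our bounds absorb these terms.

Let $R_a$ be a known set of rows for each column $a$. A \emph{cover} of $R_a$ is a list of flats $F_1,\dots,F_g$, possibly of different matroids, whose union contains $R_a$. Each $F_i$ comes with a known \emph{seed} $V_i\subseteq F_i$, which is empty unless we say otherwise. The \emph{load} of $F_i$ is its rank minus the rank of $V_i$. To \emph{compute the cover} is to compute flats $F'_i\subseteq F_i$ whose union still contains $R_a$.

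\begin{lemma}\label{lem:scan}
If the flats of a cover, except one, have total load at most $u\geq1$, then the cover can be computed at cost $O(u\log(2g(k+u)/u))$.
\end{lemma}
\begin{proof}
Go through $R_a$ in a fixed order. When a row $x$ is spanned by none of the current seeds, the adviser names the first $F_i$ that contains $x$, and we add $x$ to $V_i$. At the end, we output the closures of the seeds. Each $F_i$ is named at most as many times as its load. So the advice is a string of length at most $k+u$ in which at most $u$ symbols differ from a fixed one. We pad it to length $k+u$. The number of such strings is at most $\sum_{i\leq u}\binom{k+u}{i}g^i\leq(3g(k+u)/u)^u$.
\end{proof}

We call this procedure a \emph{scan}. The next lemma shows that a few scans reduce the load of a whole chain.

\begin{lemma}\label{lem:share}
Suppose that each $R_a$, for $a\in U$, has a cover that includes the member $F_a$ of a chain on $U$. Let $\theta>0$. By scanning at most $1/\theta$ columns, we can replace $F_a$, for every other column $a$, by a subflat with load at most $\theta k$, so that the list remains a cover.
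\end{lemma}
\begin{proof}
Go through $U$ from the smallest flat to the largest, and maintain a known set $Y$, initially empty. Let $X_a$ be the set of rows that the scan of $a$ would add to the seed of $F_a$. If the rank of $X_a$ over $Y$ exceeds $\theta k$, then we perform this scan and add $X_a$ to $Y$. This happens at most $1/\theta$ times. Otherwise, we replace $F_a$ by the closure of $Y\cup X_a$, with seed $Y$. This is a subflat of $F_a$ because the flats are nested. The list is still a cover, since each of its flats contains the corresponding output of the scan.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $U$ be a set of columns with $t^{4/5}\leq|U|\leq t$. Suppose that each $R_a$, for $a\in U$, has a cover made of flats of the following kinds:
\begin{enumerate}[\rm(a)]
\item its members in a fixed collection of at most $700N$ chains on subsets of $U$;
\item possibly, its member in a chain on its block, where $U$ is partitioned into blocks of size $N$ and each block has one chain;
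\item at most $N$ flats of total load at most $N^{-1/4}k$;
\item one arbitrary flat.
\end{enumerate}
Then all these covers can be computed at cost at most $\eta k|U|$.
\end{lemma}
\begin{proof}
Each cover has $O(N)$ flats. A column is set aside as soon as it has been scanned.

We first apply Lemma~\ref{lem:share} with $\theta=N^{-2}$ to each chain of (a). This takes $O(N^3)$ scans, each of cost $O(kN\log N)$. As $|U|\geq2^{40N}$, their total cost is $O(k|U|/N)$. The flats of (a) now have total load at most $700k/N$ in each remaining column.

Next, we apply Lemma~\ref{lem:share} with $\theta=N^{-1/2}$ to each chain of (b). This takes at most $\sqrt N$ scans per block. Each of them has $u\leq2k$ and costs $O(k\log N)$.

Finally, we scan the remaining columns with $u=\lceil2N^{-1/4}k\rceil$. The total cost is $O(k|U|N^{-1/4}\log N)$, which is at most $\eta k|U|$ for large $N$.
\end{proof}

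\section{Separating the rows from the solution}\label{sec:separate}

In this section, we assume that $m\geq\varepsilon k$. Each column $a$ has a known set $P_a$ of at most $\lceil2^{\varepsilon k}\rceil$ elements, and $P:=\bigcup_aP_a$ admits no exchange. A \emph{test} is a conjunction of at most $2^{\varepsilon^2k}$ conditions, each of the form $x\in Q$ or $x\notin Q$ for a box $Q$. Our goal is the following theorem.

\begin{theorem}\label{thm:separate}
At cost at most $\varepsilon^2km$ and in time $2^{O(\varepsilon k^2)}$, we can compute, for at least $m/2$ columns $a$, a test that $e_a$ passes and that every row of $P_a$ fails.
\end{theorem}

For each column $a$, we maintain a test that $e_a$ passes, and we let $R_a$ be the set of rows of $P_a$ that pass it. The column is \emph{finished} when $R_a=\emptyset$. Computing a cover of $R_a$ by flats that avoid $e_a$ finishes the column.

We also maintain a set $J_a\subseteq\{1,2,3\}$ of \emph{marks}, initially empty. A mark $j$ comes with a known set $V_a^j\subseteq H_a^j$ such that
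\begin{equation}\label{eq:mark}
r_j(R_a/V_a^j)\leq2N^{-1/3}k.
\end{equation}
This inequality is preserved when $R_a$ shrinks. Let $\zeta\in(0,1/N]$ be a constant that will be fixed in the proof of Lemma~\ref{lem:progress}.

\subsection*{Invariant}
For every unfinished column $a$ and every $j$:
\begin{enumerate}[({I}1)]
\item every flat $F$ of $M_j$ with $|F\cap R_a|\geq|R_a|/(4N)$ satisfies $r_j(F\cap R_a)\geq r_j(R_a)-\zeta k$;
\item if $j\in J_a$, then $|H_a^j\cap R_a|<|R_a|/(4N)$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
The invariant can be established for a column $a$ at cost at most $\eta k$ and in time $2^{O(\varepsilon k^2)}$, by adding at most $2^{\eta k}$ conditions to its test.
\end{lemma}
\begin{proof}
For $R\subseteq R_a$, we define
\[
\Psi(R):=\sum_{j=1}^3\frac{r_j(R)}{\zeta k}+\sum_{j\in J_a}r_j(R/V_a^j).
\]
By \eqref{eq:mark}, we have $\Psi(R)\leq\psi:=3/\zeta+6N^{-1/3}k$.

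Given a nonempty set $D\subseteq R_a$, start with $R=D$. While some $R'\subseteq R$ satisfies $|R'|\geq|R|/(4N)$ and $\Psi(R')\leq\Psi(R)-1$, replace $R$ by $R\cap\bx(R')$. This set has the same closures as $R'$. To search for it, it suffices to try all triples of flats spanned by at most $k$ rows, which takes time $2^{O(\varepsilon k^2)}$. The final set satisfies $R=D\cap\bx(R)$ and $|R|\geq(4N)^{-\psi}|D|$.

We apply this procedure to $D=R_a$, remove its result, and repeat. We obtain a partition $R^1,R^2,\dots$ of $R_a$ into $O(k(4N)^\psi)$ parts, which is fewer than $2^{\eta k}$. The adviser names the first $i$ with $e_a\in\bx(R^i)$. We add the condition $x\in\bx(R^i)$ and the conditions $x\notin\bx(R^h)$ for $h<i$. The new set $R_a$ is $R^i$. If there is no such $i$, we exclude all the boxes and the column is finished.

Property (I1) holds because the loop has stopped. If (I2) failed for $j$, then $H_a^j\cap R_a$ and $R_a$ would have the same rank over $V_a^j$, and hence $R_a\subseteq H_a^j$. This is impossible, as $e_a\in\cl_j(R_a)$.
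\end{proof}

A flat $F$ is \emph{frequent for $a$} if $|F\cap R_a|\geq|R_a|/(2N)$.

\begin{lemma}\label{lem:sample}
If a flat $F$ of $M_j$ is frequent for an unfinished column $a$, then at cost $k\log(4N)$ we can compute $V\subseteq F$ with $r_j(R_a/V)\leq\zeta k$.
\end{lemma}
\begin{proof}
Start with $V=\emptyset$. While $|\cl_j(V)\cap R_a|<|R_a|/(4N)$, add a uniformly random row of $R_a$ to $V$. With probability at least $1/(4N)$, this row lies in $F\setminus\cl_j(V)$. The loop stops after at most $k$ such steps, and we conclude by (I1).
\end{proof}

A column \emph{progresses} when it is finished or receives a new mark.

\begin{lemma}\label{lem:progress}
If more than $m/2$ columns are unfinished, then we can make a nonempty set of them progress, at cost at most $4\eta k$ per column of this set.
\end{lemma}
\begin{proof}
For a column $c$ and an index $j$, let $A^j(c)$ be the set of unfinished columns for which $H_c^j$ is frequent. By a greedy choice, there is a union $V^j(c)$ of at most $N^2$ sets $R_b$, with $b\in A^j(c)$, such that
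\begin{equation}\label{eq:V}
r_j(R_b/V^j(c))\leq k/N^2\quad\text{for all }b\in A^j(c).
\end{equation}
The adviser can make $V^j(c)$ known by naming at most $N^2$ columns.

Let $N':=8\rho(t)$. By Lemma~\ref{lem:structure}, any $N'$ unfinished columns contain an easy or signed set $T$ of $t$ columns that all have the same marks. Note that $\cC(T)$ consists of $600N$ chains.

If $T$ is easy, then Fact~\ref{fact:shallow} and Lemma~\ref{lem:cover} finish all its columns. Suppose that $T$ is signed and that its columns have the mark $2$. Then $R_a$ is covered by the $T$-flats of $a$, by $H_a^3$, and by $\cl_2(V_a^2\cup(R_a\cap H_a^2))$ with seed $V_a^2$. By \eqref{eq:mark}, Lemma~\ref{lem:cover} again finishes all the columns of $T$. The mark $3$ is symmetric. So we assume that $T$ is signed and has neither of these two marks.

For distinct $b,c\in T$ and $j\in\{2,3\}$, let $Z^j(b,c)$ be the set of rows of $R_b\cap H_c^j$ that lie in no $T$-flat of $b$. By Fact~\ref{fact:shallow}, the rows of $Z^2(b,c)$ have the letter $13$ at $c$, and those of $Z^3(b,c)$ have the letter $12$. We say that the pair $(b,c)$ is
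\begin{itemize}
\item \emph{$j$-rare} if $b\notin A^j(c)$;
\item \emph{$j$-far} if $b\in A^j(c)$ and $e_b\notin\cl_j(V^j(c)\cup Z^j(b,c))$;
\item \emph{near} if it is neither $j$-rare nor $j$-far, for both $j=2$ and $j=3$.
\end{itemize}
A \emph{star} in $T$ is a pair $(c,U)$ with $c\in T$, $U\subseteq T\setminus\{c\}$, and $|U|=t^{4/5}$, such that $(b,c)$ is near for all $b\in U$.

\begin{claim}\label{claim:nostar}
If $T$ contains no star, then the lemma holds.
\end{claim}
\begin{proof}
By Tur\'an's theorem, any $t/2$ columns of $T$ contain at least $t^{1/5}/5\geq4^{4N}$ columns without a near pair. By Ramsey's theorem with four colors, these contain a \emph{block} of $N$ columns in which all pairs $(b,c)$ with $c<b$ have the same type: $2$-rare, $3$-rare, $2$-far, or $3$-far. Hence we find disjoint blocks covering at least half of $T$.

Suppose first that all these blocks are of a far type. Consider a block $T'$, say of type $3$-far, and a column $b\in T'$. We cover $R_b$ by the following flats, all of which avoid $e_b$:
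\begin{itemize}
\item the $T$-flats of $b$;
\item the flat $\cl_2(B\setminus\{e_c : c\in T',\ c\leq b\})$, which belongs to a chain on $T'$;
\item for each $c<b$ in $T'$, the flat $\cl_3(V^3(c)\cup Z^3(b,c))$, with seed $V^3(c)$;
\item the hyperplane $H_b^3$.
\end{itemize}
Indeed, a row outside the $T$-flats of $b$ has only signs on $T$. If it has $12$ at some $c<b$ in $T'$, then it lies in $Z^3(b,c)$. If it has $12$ at $b$, then it lies in $H_b^3$. Otherwise, it lies in the second flat. By \eqref{eq:V}, the flats of the third kind have total load at most $k/N$. So Lemma~\ref{lem:cover} finishes the columns of all the blocks.

Suppose now that some block $T'$ is of a rare type, say $3$-rare, and let $b\in T'$. For at least half of the rows of $R_b$, all the letters at the columns $c<b$ of $T'$ contain $3$. Such a row either lies in a $T'$-flat of $b$, or forms with $b$ a deep pair of $T'$, and hence of $T$. In the latter case, all these letters are $13$, so the row lies in
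\[
\cl_2(B\setminus\{e_c : c\in T',\ c<b\}).
\]
These flats form one more chain. Together with $\cC(T')$, we have $q:=12\lceil\log N\rceil+1\leq N$ chains, and one of them has a member that is frequent for $b$.

Therefore, there are a set $U\subseteq T'$ of at least $N/q$ columns and one of these chains $(G_b)$, say in $M_j$, such that $G_b$ is frequent for every $b\in U$. The columns of $U$ do not have the mark $j$. This follows from (I2) for the chains of $\cC(T')$, and from our assumption on $T$ for the last chain.

Order $U$ so that $G_b\subseteq H_a^j$ whenever $b$ precedes $a$. Going through $U$, call $b$ a \emph{helper} if the rank of $R_b$ in $M_j$, over the union of the sets of the previous helpers, exceeds $N^{-1/3}k$. There are at most $N^{1/3}$ helpers. We apply Lemma~\ref{lem:sample} to $G_b$ for each helper $b$. For every other $a\in U$, let $V_a^j$ be the union of the outputs of the preceding helpers. Then $V_a^j\subseteq H_a^j$ and
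\[
r_j(R_a/V_a^j)\leq N^{-1/3}k+N^{1/3}\zeta k\leq2N^{-1/3}k.
\]
Thus at least $N/q-N^{1/3}$ columns receive the mark $j$. The total cost is $N^{1/3}k\log(4N)+o(k)$, which is at most $\eta k$ for each of them.
\end{proof}

By Claim~\ref{claim:nostar}, we may assume that any $N'$ unfinished columns contain a star of some signed set. Let $s:=t^{4/5}$, and let $m'>\varepsilon k/2$ be the number of unfinished columns. By averaging, we can fix a column $c$, and the matroid that is named $M_1$, so that at least a fraction
\[
\gamma_0:=\Bigl(3N'\tbinom{N'}{s}\Bigr)^{-1}
\]
of the $s$-sets $U$ of other unfinished columns form a star with $c$.

Take a maximal family of pairwise disjoint such sets, and let $\mathcal U$ be its union. Every other such set meets $\mathcal U$, so $\gamma_0\leq s|\mathcal U|/(m'-1)$. Hence $|\mathcal U|\geq\gamma k$, where $\gamma:=\varepsilon\gamma_0/(3s)$ does not depend on $\zeta$. We fix $\zeta:=\eta\gamma/(10N^2)$.

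\begin{claim}
The columns of $\mathcal U$ can be finished at cost at most $4\eta k|\mathcal U|$.
\end{claim}
\begin{proof}
Consider a set $U$ of the family, with its signed set $T$. For $b\in U$, the $T$-flats of $b$, together with $H_c^2$ and $H_c^3$, cover $R_b$. We view the last two flats as constant chains and compute these covers by Lemma~\ref{lem:cover}. A row of $Z^j(b,c)$ lies in no flat of the cover other than $H_c^j$. So the computed subflat of $H_c^j$ contains $Z^j(b,c)$.

For $j\in\{2,3\}$, we also apply Lemma~\ref{lem:sample} to $H_c^j$ and to each of the at most $N^2$ columns that define $V^j(c)$. Let $W^j\subseteq H_c^j$ be the union of these outputs and of all the computed subflats of $H_c^j$. Then
\[
r_j(V^j(c)/W^j)\leq N^2\zeta k.
\]
Since $(b,c)$ is near, we have $e_b\in\cl_j(W^j\cup V^j(c))$ for every $b\in\mathcal U$. Therefore, adding at most $N^2\zeta k$ of these elements $e_b$ to $W^j$ makes it span all of them. The adviser names these elements, at cost $5k$ each. Since $c\notin\mathcal U$, the resulting flat $F^j$ is still contained in $H_c^j$.

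For every $b\in\mathcal U$, we add the conditions $x\in F^2$ and $x\in F^3$ to the test of $b$. The remaining rows have no sign at $c$, so they all lie in $T$-flats of $b$. A second application of Lemma~\ref{lem:cover} to each set $U$ finishes its columns.

The two rounds of covers cost at most $2\eta k|\mathcal U|$. The named elements cost at most $10N^2\zeta k^2=\eta\gamma k^2\leq\eta k|\mathcal U|$. Everything else costs $o(k^2)$.
\end{proof}
This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
We apply Lemma~\ref{lem:regular} to every column. Then we apply Lemma~\ref{lem:progress} until at least $m/2$ columns are finished, and we restore the invariant for each column that receives a mark. A column progresses at most four times, and Lemma~\ref{lem:regular} is applied to it at most four times. So the total cost is at most $20\eta km\leq\varepsilon^2km$. Each test has at most $4\cdot2^{\eta k}+O(N)\leq2^{\varepsilon^2k}$ conditions. Apart from Lemma~\ref{lem:regular}, all steps take time $2^{O(k)}$.
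\end{proof}

\section{The algorithm}\label{sec:algo}

We now combine exchanges and tests.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon\in(0,1/4]$, and assume that $k$ is large and that a solution exists. We maintain a set $X$ and \emph{pools} $E_1,\dots,E_m\subseteq S$, where $m=k-|X|$. Initially, $X=\emptyset$ and every pool equals $S$. A successful run preserves the following property.

\subsection*{Invariant}
There are elements $e_a\in E_a$ such that $X\cup\{e_1,\dots,e_m\}$ is a common basis.

\medskip
If $m\leq\varepsilon k$, we find the missing elements by brute force, in time $2^{O(\varepsilon k^2)}$. Otherwise, we perform a round in the matroids $M_j/X$, with $B=\{e_1,\dots,e_m\}$. For each $a$, we draw $\lceil2^{\varepsilon k}\rceil$ independent uniform elements of $E_a$, and we let $P_a$ be the set of those drawn.

The samples are \emph{good} if, for every $a$, every test that all the rows of $P_a$ fail is passed by at most $2^{-\varepsilon k/2}|E_a|$ elements of $E_a$. There are $2^{O(k^2)}$ boxes, and hence $2^{O(k^22^{\varepsilon^2k})}$ tests. A fixed test passed by more elements is failed by all of $P_a$ with probability at most $\exp(-2^{\varepsilon k/2})$. As $\varepsilon^2\leq\varepsilon/4$, the samples are good with probability at least $1/2$.

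The adviser then says which of the following cases applies.
\begin{itemize}
\item If $P=\bigcup_aP_a$ admits an exchange $(R,C)$, then the adviser names it. We add $R$ to $X$ and delete the pools of $C$. The round costs at most $2\varepsilon k|R|$.
\item Otherwise, we apply Theorem~\ref{thm:separate}. For each column that it handles, we keep in $E_a$ only the elements that pass the test. The round costs at most $\varepsilon^2km+2$, and $\sum_a\log|E_a|$ decreases by at least $\varepsilon km/4$.
\end{itemize}
Both cases preserve the invariant.

\subsection*{Running time}
The rounds of the first kind cost at most $2\varepsilon k^2$ in total. The sum $\sum_a\log|E_a|$ starts at no more than $5k^2$, never increases, and stays nonnegative. So the rounds of the second kind cost at most $20\varepsilon k^2+O(k)$ in total. A run therefore succeeds with probability at least $2^{-23\varepsilon k^2}$.

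A successful run takes time $2^{O(\varepsilon k^2)}$. We abort any run that exceeds this bound, and we check every output with the oracles. After $\lceil2^{23\varepsilon k^2}\rceil$ independent runs, we have found a solution with probability at least $1/2$. With Lemma~\ref{lem:kernel}, the total time is $2^{O(\varepsilon k^2)}+2^{O(k)}\cdot n^{O(1)}$.

This holds for all $k$ above a threshold that is computable from $\varepsilon$. Letting $\varepsilon$ tend to $0$ slowly enough with $k$, and using brute force after Lemma~\ref{lem:kernel} for bounded $k$, we obtain the running time $2^{o(k^2)}\cdot n^{O(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the quadratic exponent of Huang and Ward is not optimal for three matroids. A large gap with the lower bound of \cite{DKS} remains. Can \MI\ be solved in time $k^{O(k)}\cdot n^{O(1)}$, or at least in time $2^{O(k^{2-\delta})}\cdot n^{O(1)}$ for some $\delta>0$?

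Lemma~\ref{lem:structure} relies on the small number of letters available with three matroids. We do not know whether Theorem~\ref{thm:main} extends to every fixed number of matroids. It would also be interesting to derandomize the algorithm, and to extend it to the weighted problem, where an exchange may decrease the weight of the solution.

\end{document}
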